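\documentclass{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\title{Short Proofs for the Density and Complexity of Fan-Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A drawing is \emph{fan-planar} if the edges that cross any given edge all come from one vertex and from one side. Binucci et al.\ proved that outer fan-planar graphs with $n$ vertices have at most $3n-5$ edges, and used this bound to prove that recognizing fan-planar graphs is NP-complete. We give a short proof of each theorem. The first comes from a parity coloring of the diagonals of a polygon, with no analysis of odd cycles and no counting of faces. The second uses their reduction, but needs no density bound. Their results on $2$-layer drawings and on $k$-planarity also follow in a few lines each.
\end{abstract}

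\section{Introduction}\label{se:introduction}

Many classes of non-planar drawings are defined by excluding a crossing pattern. In a \emph{$k$-planar drawing} no edge has more than $k$ crossings~\cite{PT97}. In a \emph{fan-planar drawing}, a notion due to Kaufmann and Ueckerdt~\cite{KU22}, an edge may have many crossings, but never with two independent edges. For each such class, two basic questions are how many edges its graphs can have and how hard they are to recognize.

Binucci, Di Giacomo, Didimo, Montecchiani, Patrignani, and Tollis~\cite{B14} addressed both questions for fan-planarity. Their two principal theorems are the tight bound $3n-5$ for \emph{outer} fan-planar graphs and the NP-completeness of fan-planarity testing. For the bound they take a densest graph, exclude long odd cycles from its crossing graph by redrawing, show that $5$-cycles come from copies of $K_5$, and use induction on the number of these copies. Their hardness proof relies on this bound through a lemma about $K_7$.

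Later work offers other routes to the bound. Bekos et al.~\cite{BCGHK17} show, through a series of structural lemmas, that a $3$-connected maximal outer fan-planar graph has $2n$ or $3n-6$ edges. Kaufmann and Ueckerdt~\cite{KU22} bound the number of edges inside a facial walk by an induction that examines the cells of the drawing. The Density Formula of Kaufmann et al.~\cite{KKKRSU24}, applied with an outer cell of size $2n$, gives $3n-5$ once the small cells have been charged to crossings.

We reprove all five theorems of~\cite{B14}, using none of its lemmas. Our contributions are the following.

\smallskip\noindent$(i)$ We prove the $3n-5$ bound by a direct coloring (Section~\ref{se:outer}). Draw the graph on a convex polygon, and label each crossed edge with the vertex shared by the edges that cross it. Either the polygon can be cut in two, or crossing edges have consecutive labels. In the latter case, parity splits all diagonals but one into two crossing-free sets. This coloring is the main new idea. It replaces the whole analysis of odd cycles, and it also yields the exact maximum for every $n$.

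\smallskip\noindent$(ii)$ We give a short correctness proof for the reduction of~\cite{B14} from $1$-planarity (Section~\ref{se:kplanar}). One application of the Jordan curve theorem takes the place of the density bound. The reduction then supplies a $2$-planar graph that is not fan-planar, for which~\cite{B14} has a separate construction.

\smallskip\noindent$(iii)$ We conclude that fan-planarity testing is NP-complete (Section~\ref{se:hardness}). As in~\cite{B14}, the starting point is the NP-hardness of $1$-planarity.

\medskip
Section~\ref{se:preliminaries} fixes the terminology, and Section~\ref{se:conclusions} closes with remarks and open problems.

\section{Preliminary Definitions and Results}\label{se:preliminaries}

Graphs are simple. In a \emph{drawing}, vertices are distinct points and edges are simple arcs, which we may take to be polygonal, with no vertex in their interior. Unless stated otherwise drawings are \emph{simple}: two edges meet at most once, at a common end-vertex or at a proper crossing. In particular, crossing edges are \emph{independent}, i.e., they have no common end-vertex. As in~\cite{B14}, a drawing is \emph{fan-planar} if
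\begin{itemize}
\item[$(a)$] any two edges that cross the same edge share an end-vertex, and
\item[$(b)$] two edges $(u,v)$ and $(u,w)$, both directed away from $u$, never cross the same edge from opposite sides.
\end{itemize}
Straight-line drawings always satisfy $(b)$. Since crossing edges are independent, $(a)$ gives the following.

\begin{property}\label{pr:three}
No three edges of a fan-planar drawing cross pairwise.
\end{property}

A fan-planar drawing is \emph{outer} if every vertex is on the boundary of the unbounded region. It is \emph{$2$-layer} if the vertices lie on two horizontal lines and every edge is a vertically monotone arc from one line to the other. A graph is fan-planar, outer fan-planar, and so on, if it has a drawing of that kind. A drawing is \emph{convex} if its vertices are the corners of a strictly convex polygon and its edges are sides or diagonals of the polygon. The next fact is standard (cf.~\cite{BCGHK17}).

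\begin{lemma}\label{le:convex}
A graph with at least three vertices is outer fan-planar if and only if it has a convex drawing that satisfies~$(a)$.
\end{lemma}
\begin{proof}
Such a convex drawing is outer fan-planar. Conversely, take an outer fan-planar drawing, and join a point $z$ of the unbounded region to all vertices by arcs in that region that meet only at $z$. Order the vertices as these arcs leave $z$. If the ends of two edges $e$ and $f$ alternate in this cyclic order, then $e$ and the arcs to its ends form a closed curve that separates the ends of $f$, so $f$ crosses $e$. Hence, in the convex drawing with this order, two edges cross only if they crossed before.\qed
\end{proof}

\section{Density of Outer and $2$-layer Fan-planar Graphs}\label{se:outer}

Consider a convex drawing that satisfies $(a)$, and a crossed edge $e$. The edges that cross $e$ are pairwise adjacent. They do not form a triangle, since each has one end on either side of $e$. Hence they all share a vertex. We fix one such vertex and, following~\cite{CPS22}, call it the \emph{anchor} of $e$.

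The next lemma is a convex form of an observation of Kaufmann and Ueckerdt~\cite{KU22}; a related statement appears in~\cite{BCGHK17}.

\begin{lemma}\label{le:anchors}
If two edges cross, then no edge crosses the segment between their anchors.
\end{lemma}
\begin{proof}
Let $e$ and $f$ cross at $x$, and let $p$ and $q$ be their respective anchors. Then $p$ is an end of $f$ and $q$ is an end of $e$ (Figure~\ref{fi:both}(a)). An edge $g$ that crosses the segment $pq$ is incident to neither $p$ nor $q$. It enters the triangle $pqx$, which contains no other vertex, so it leaves the triangle by crossing $e$ or $f$. But then $g$ is incident to $p$ or to $q$, a contradiction.\qed
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.8]
\coordinate (p) at (240:2); \coordinate (q) at (300:2);
\coordinate (r) at (60:2);  \coordinate (s) at (120:2);
\fill[gray!25] (p)--(q)--(0,0)--cycle;
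\draw[gray] (0,0) circle (2);
\draw[thick] (p)--(r) (q)--(s);
\draw[dashed] (p)--(q);
\foreach \w in {p,q,r,s} \fill (\w) circle (2.2pt);
\node[below left] at (p) {$p$}; \node[below right] at (q) {$q$};
\node at (0.35,0) {$x$}; \node at (-0.85,1) {$e$}; \node at (0.9,1) {$f$};
\node at (0,-2.6) {(a)};
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[scale=0.9]
\coordinate (c) at (0,0);
\foreach \i in {0,1,2}{
  \coordinate (a\i) at (90+120*\i:3);
  \coordinate (b\i) at (78+120*\i:1.1);}
\foreach \i/\j in {0/1,1/2,2/0}{
  \draw[very thick] (c)--(b\i)--(a\i)--(a\j);
  \draw[gray] (c)--(a\i)--(b\j)--(b\i)--(a\j);}
\foreach \w in {c,a0,a1,a2,b0,b1,b2} \fill (\w) circle (2.2pt);
\node[above] at (a0) {$a_0$}; \node[left] at (a1) {$a_1$};
\node[right] at (a2) {$a_2$};
\node at (0,-2.1) {(b)};
\end{tikzpicture}
\caption{(a) The triangle in Lemma~\ref{le:anchors}. (b) The drawing of $K_7$ in Lemma~\ref{le:drawk7}; the bold edges bound three pentagons.}\label{fi:both}
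\end{figure}

\begin{theorem}\label{th:outer}
Every outer fan-planar graph with $n\geq 2$ vertices has $m\leq 3n-5$ edges. The bound is attained for $n=3h+2$, for every $h\geq1$.
\end{theorem}
\begin{proof}
We use induction on $n$; the cases $n\leq 3$ are trivial. For $n\geq4$, take a convex drawing that satisfies $(a)$.

\smallskip\noindent{\em Case 1: some diagonal of the polygon is crossed by no edge.} Add it as an edge if it is missing, and cut along it. The two parts have $n_1,n_2<n$ vertices, where $n_1+n_2=n+2$, and they share one edge. Thus $m\leq(3n_1-5)+(3n_2-5)-1=3n-5$.

\smallskip\noindent{\em Case 2: every diagonal of the polygon is crossed by an edge.} By Lemma~\ref{le:anchors}, the anchors of any two crossing edges are consecutive on the polygon. Number the vertices $1,\dots,n$ in cyclic order. Let $D$ be the set of edges that are diagonals, leaving out $(1,n-1)$. Label each edge of $D$ with its anchor, except that an edge with anchor $n$ that is incident to vertex $1$ gets label $0$.

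Crossing edges of $D$ have labels that differ by one. This needs checking only when an edge $e$ with anchor $n$ crosses an edge $f$. The anchor of $f$ is then $1$ or $n-1$, and it is an end of $e$. If it is $1$, then $e$ has label $0$. If it is $n-1$, then $e$ has label $n$, because $e\neq(1,n-1)$.

So the even labels and the odd labels split $D$ into two sets of non-crossing diagonals, each of size at most $n-3$. Counting also the $n$ sides and the omitted diagonal, we get
\[ m\;\leq\; 2(n-3)+n+1\;=\;3n-5. \]

For tightness, as in~\cite{B14}, dissect a convex $(3h+2)$-gon into $h$ pentagons and draw $K_5$ on each of them. Two diagonals of a pentagon that cross a third one share a vertex, so $(a)$ holds. There are $9h+1=3n-5$ edges.\qed
\end{proof}

In~\cite{B14} the bound is called tight for $n\geq5$, and the examples given there have $n=3h+2$. Our proof shows that no other value of $n$ attains it. (This can also be derived from~\cite{BCGHK17}.)

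\begin{corollary}\label{co:exact}
For $n\geq3$, the maximum number of edges of an $n$-vertex outer fan-planar graph is $3n-5$ if $n\equiv2\pmod 3$, and $3n-6$ otherwise.
\end{corollary}
\begin{proof}
The sides of the polygon, together with all diagonals at two consecutive vertices, are $3n-6$ edges that satisfy $(a)$. It remains to show that $m=3n-5$ forces $n\equiv2\pmod3$. We follow the induction above; for $n\leq5$ the claim follows from $m\leq\binom n2$, so let $n\geq6$.

In Case~1 both parts attain the bound, so $n=n_1+n_2-2\equiv2\pmod3$. In Case~2 the omitted diagonal must be an edge, wherever the numbering starts. So all pairs $(i-1,i+1)$, taken modulo $n$, are edges. Any other diagonal $(i,j)$ crosses the independent edges $(i-1,i+1)$ and $(j-1,j+1)$, and is therefore not an edge. This gives $m\leq2n<3n-5$, a contradiction.\qed
\end{proof}

For two layers, Property~\ref{pr:three} and the folklore device of grouping edges by the sum of their positions suffice.

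\begin{theorem}\label{th:2layer}
Every $2$-layer fan-planar graph with $n\geq3$ vertices has at most $2n-4$ edges, and $K_{2,n-2}$ attains this bound.
\end{theorem}
\begin{proof}
Number each layer $1,2,\dots$ from left to right, and give each edge the sum of the numbers of its ends. Edges with equal sums cross, so each of the sums $2,\dots,n$ occurs at most twice. The sums $2$ and $n$ occur at most once. Hence there are at most $2(n-1)-2$ edges. In a straight-line $2$-layer drawing of $K_{2,n-2}$, an edge at one of the two vertices of the first layer crosses only edges at the other, so $(a)$ holds.\qed
\end{proof}

\section{Fan-planar and $k$-planar Graphs}\label{se:kplanar}

One direction of the comparison is a count of crossings, as in~\cite{B14}. We use the well-known example $K_{3,h}$ (see, e.g.,~\cite{ORS26}), for which no exact crossing number is needed.

\begin{theorem}\label{th:fan-notk}
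For each $k\geq1$, some fan-planar graph is not $k$-planar.
\end{theorem}
\begin{proof}
Let $h=9k+2$. Draw $K_{2,h}$ on two layers, and put one more vertex on the far side of the $h$ collinear vertices. Joining it to them gives a fan-planar drawing of $K_{3,h}$.

In any drawing of $K_{3,h}$, each of the $\binom h3$ copies of $K_{3,3}$ contains a crossing, and each crossing lies in $h-2$ copies. So there are at least $h(h-1)/6>3hk/2$ crossings, and one of the $3h$ edges has more than $k$.\qed
\end{proof}

The other direction, and the hardness result, rest on two facts about $K_7$. Both are due to~\cite{B14}. We prove the second without Theorem~\ref{th:outer}, keeping the final pigeonhole step of~\cite{B14}.

\begin{lemma}\label{le:drawk7}
$K_7$ has a drawing that is both fan-planar and $2$-planar, and whose outer boundary is an uncrossed triangle.
\end{lemma}
\begin{proof}
Draw a triangle $a_0a_1a_2$ and, inside it and without crossings, three paths $a_ib_ic$ to a common vertex $c$. The bounded faces are the pentagons $c\,b_i\,a_i\,a_{i+1}\,b_{i+1}$, with indices modulo $3$. In each of them draw, as in a convex pentagon, the four diagonals that form the path $c\,a_i\,b_{i+1}\,b_i\,a_{i+1}$ (Figure~\ref{fi:both}(b)). This gives all $21$ edges, and every crossing is between diagonals of one pentagon.\qed
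\end{proof}

\begin{lemma}\label{le:k7}
In a fan-planar drawing of $K_7$, any two vertices are joined by a curve contained in the union of the crossed edges.
\end{lemma}
\begin{proof}
Suppose that no edge at some vertex $s$ is crossed. Name the other vertices $1,\dots,6$ in the order of the edges around $s$. The triangle on $s,1,4$ separates $2$ and $3$ from $5$ and $6$. So the independent edges $(2,6)$ and $(3,5)$ both cross $(1,4)$, contrary to~$(a)$.

Thus every vertex is one of the four ends of some pair of crossing edges. Choose such a pair for each of the two given vertices. Since $4+4>7$, the two pairs have an end-vertex in common, and the union of their edges is connected.\qed
\end{proof}

We now recall the construction of~\cite{B14}. Let $G=(V,E)$ be a graph. For each vertex $v$ and each edge $e$ at $v$, take a copy of $K_7$ on $v$ and six new vertices, and call one of the new vertices $v_e$. The \emph{flower} $F_v$ consists of $v$ and all these copies. Replace each edge $e=(u,v)$ of $G$ by the \emph{link} $(u_e,v_e)$. The flowers and links form a graph $G^*$. Distinct flowers are vertex-disjoint, and the links form a matching.

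\begin{lemma}\label{le:reduction}
$G$ is $1$-planar if and only if $G^*$ is fan-planar. Moreover, if $G$ is $2$-planar, then so is $G^*$.
\end{lemma}
\begin{proof}
Take a drawing of $G$. For each edge $e$ and each end $v$ of $e$, replace a short initial piece of $e$ by a thin copy of the drawing of Lemma~\ref{le:drawk7}, with $a_0=v$ and $a_1=v_e$. The rest of $e$ becomes its link. In this drawing of $G^*$ the links cross as the edges of $G$ did, and all other crossings lie inside the thin copies. It is fan-planar if the drawing of $G$ was $1$-planar, and $2$-planar if that drawing was $2$-planar.

Conversely, take a fan-planar drawing of $G^*$. Call an edge of $F_v$ \emph{locked} if it crosses another edge of $F_v$, and let $X_v$ be the point set consisting of $v$ and the locked edges of $F_v$. By Lemma~\ref{le:k7}, $X_v$ is connected and contains all vertices of $F_v$. By $(a)$, an edge that crosses a locked edge of $F_v$ shares an end with an edge of $F_v$. Therefore
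\begin{quote}
\emph{every edge that meets $X_v$ has an end-vertex in $F_v$.}
\end{quote}
It follows that the sets $X_v$ are pairwise disjoint, and that the link of $(u,v)$ meets only $X_u$ and $X_v$ among them. Also, since the links form a matching, $(a)$ allows each link to cross at most one other link.

For each edge $(u,v)$ of $G$, keep a subarc of its link that runs from $X_u$ to $X_v$ and whose interior avoids both. In each $X_v$, keep a tree that connects $v$ to the ends of these subarcs. Erase everything else, and contract each tree to a point, which creates no crossings. We obtain a drawing of $G$ with at most one crossing on each edge. It may fail to be simple, but if two edges with a common end cross, we remove the crossing by exchanging their portions between that end and the crossing. Hence $G$ is $1$-planar.\qed
\end{proof}

\begin{theorem}\label{th:k-notfan}
For each $k\geq2$, some $k$-planar graph is not fan-planar.
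\end{theorem}
\begin{proof}
A $1$-planar graph with $n\geq3$ vertices has at most $4n-8$ edges~\cite{PT97}, so $K_7$ is not $1$-planar. It is $2$-planar by Lemma~\ref{le:drawk7}. By Lemma~\ref{le:reduction}, $K_7^*$ is $2$-planar and not fan-planar.\qed
\end{proof}

\section{Complexity of Fan-planarity Testing}\label{se:hardness}

The input of the problem is an abstract graph, with no prescribed embedding. We use the theorem that deciding whether a given graph is $1$-planar is NP-hard~\cite{GB07,KM13}.

\begin{theorem}\label{th:hardness}
Deciding whether a graph is fan-planar is NP-complete.
\end{theorem}
\begin{proof}
The graph $G^*$ has $|V|+12|E|$ vertices and $43|E|$ edges, and it can be built in polynomial time. So Lemma~\ref{le:reduction} proves NP-hardness.

Membership in NP follows by the usual argument~\cite{B14,GJ83}. A fan-planar drawing with $m$ edges has at most $\binom m2$ crossings, and by Property~\ref{pr:three} no three edges cross at one point. As a certificate, take the plane graph obtained by turning the crossings into vertices, together with its rotation system and the path that represents each original edge. One checks in polynomial time that the rotation system is planar, that the paths describe a simple drawing, and that $(a)$ and $(b)$ hold. For $(b)$, the side from which one edge crosses another is read from the rotation at their crossing.\qed
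\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

The density bound and the hardness theorem of~\cite{B14} have short proofs that are independent of each other. The upper bounds and the converse direction of Lemma~\ref{le:reduction} use only condition $(a)$. In the drawings built from $1$-planar drawings in that lemma, an edge has two crossings only inside a pentagon. Hence the hardness also holds if $(b)$ is dropped, or if one uses the stricter definition of fan-planarity in~\cite{KU22}. The proofs suggest two questions.

\begin{itemize}
\item Can anchor labels shorten the proof that the crossing graph of a drawing that is fan-planar in the stricter sense is $3$-colorable~\cite{CPS22}?
\item Does a similar coloring give sharp bounds for convex drawings in which no edge is crossed by $k+1$ pairwise independent edges?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BCGHK17}
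Bekos, M.A., Cornelsen, S., Grilli, L., Hong, S.-H., Kaufmann, M.: On the recognition of fan-planar and maximal outer-fan-planar graphs. Algorithmica 79 (2017). arXiv:1409.0461

\bibitem{B14}
Binucci, C., Di Giacomo, E., Didimo, W., Montecchiani, F., Patrignani, M., Tollis, I.G.: Properties and complexity of fan-planarity. arXiv:1406.5299 (2014). Journal version, with A.~Symvonis: Fan-planarity: Properties and complexity. Theor. Comput. Sci. 589 (2015)

\bibitem{CPS22}
Cheong, O., Pfister, M., Schlipf, L.: The thickness of fan-planar graphs is at most three. arXiv:2208.12324 (2022)

\bibitem{GJ83}
Garey, M.R., Johnson, D.S.: Crossing number is NP-complete. SIAM J. Alg. Discr. Meth. 4(3), 312--316 (1983)

\bibitem{GB07}
Grigoriev, A., Bodlaender, H.L.: Algorithms for graphs embeddable with few crossings per edge. Algorithmica 49(1), 1--11 (2007)

\bibitem{KKKRSU24}
Kaufmann, M., Klemz, B., Knorr, K., Reddy, M.M., Schr\"oder, F., Ueckerdt, T.: The Density Formula: One lemma to bound them all. In: GD 2024. LIPIcs, vol.~320 (2024). arXiv:2311.06193

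\bibitem{KU22}
Kaufmann, M., Ueckerdt, T.: The density of fan-planar graphs. Electron. J. Combin. 29(1), P1.29 (2022). arXiv:1403.6184

\bibitem{KM13}
Korzhik, V.P., Mohar, B.: Minimal obstructions for 1-immersions and hardness of 1-planarity testing. J. Graph Theory 72(1), 30--71 (2013)

\bibitem{ORS26}
Odak, S., Rollin, J., Scheele, T.: On 2-layer $k$-matching-planar graphs. arXiv:2607.19981 (2026)

\bibitem{PT97}
Pach, J., T\'oth, G.: Graphs drawn with few crossings per edge. Combinatorica 17(3), 427--439 (1997)

\end{thebibliography}

\end{document}
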